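\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\filt}{\mathscr{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Interval fragmentations with general splitting laws]{Interval fragmentations with choice: equidistribution for general splitting laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

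\begin{abstract}
In the $\Psi$--process, an interval of a partition of $[0,1]$ is selected according to the rank of its length and is cut at a uniform point. Maillard and Paquette proved that the cut points are equidistributed when the rule $\Psi$ is $C^1$ and obeys a polynomial tail bound. We allow the proportion of the cut to have an arbitrary law $\nu$, and we replace the tail bound by the necessary condition that $\Psi(u)<1$ for $u<1$. Equidistribution holds for all Lipschitz rules if and only if $\nu$ is non--arithmetic. It holds for all continuous rules if and only if the support of $\nu$ contains $0$ or $1$. When $\nu$ has no atoms, the latter criterion applies to discontinuous rules as well.

The proof does not use convergence of the distribution of lengths. It rests on a maximum principle for the time at which an interval of a given length is cut.
\end{abstract}

\maketitle

\section{Introduction}

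This article concerns the $\Psi$--process of Maillard and Paquette \cite{MP16,MP22}, with the uniform cut replaced by a general one. Let $\Psi$ be the distribution function of a law on $(0,1]$, the \emph{rule}, and let $\nu$ be a law on $(0,1)$, the \emph{splitting law}. Start from a partition $\PP_0$ of $[0,1]$ into $n_0$ intervals. Given the partition $\PP_n$, set
\[
A_n(x)=\sum_{I\in\PP_n}|I|\,\1_{|I|\le x},\qquad Q_n(u)=\min\{x: A_n(x)\ge u\}.
\]
Draw $U_{n+1}$ from $d\Psi$ and $V_{n+1}$ from $\nu$, independently of each other and of the past. Pick uniformly one of the intervals of length $Q_n(U_{n+1})$ and cut it in the proportion $V_{n+1}:1-V_{n+1}$. This produces $\PP_{n+1}$. We call $(\PP_n)$ the \emph{$(\Psi,\nu)$--process}. It is \emph{equidistributed} if the empirical measure of the first $n$ cut points converges weakly to Lebesgue measure.

For uniform $\nu$ this is the $\Psi$--process, observed at its jump times. The basic examples are the max--$k$ rule $\Psi(u)=u^k$ and the min--$k$ rule $\Psi(u)=1-(1-u)^k$. They select the longest and the shortest of the intervals hit by $k$ independent uniform points. The rule $\Psi(u)=\1_{u\ge1}$ always selects a longest interval, and gives Kakutani's process.

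For uniform $\nu$, it is shown in \cite{MP16} that the rescaled distribution of lengths converges if $\Psi$ is continuous and, for some $c>0$ and $a\ge1$,
\begin{equation}\label{eq:poly}
1-\Psi(u)\ge c(1-u)^{a}\quad\text{for all }u\in(0,1).
\end{equation}
Equidistribution was conjectured there. Junge \cite{Junge} established it for a class of rules containing max--$2$, and the following theorem covers all max--$k$ and min--$k$ rules with $k\ge 1$.

\begin{theorem}[\cite{MP22}]\label{thm:MP}
Let $\nu$ be uniform, and let $\Psi\in C^1[0,1]$ satisfy \eqref{eq:poly}. Then the process is almost surely equidistributed.
\end{theorem}

In place of \eqref{eq:poly}, we make the following assumption throughout.

\begin{assumption}\label{ass}
$\Psi(u)<1$ for all $u<1$.
\end{assumption}

\noindent This is necessary, as was noted in \cite{MP16,MP22}. If $\Psi(u_0)=1$ with $u_0<1$, then the maximal length cannot decrease any further once it is below $1-u_0$.

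Say that $\nu$ is \emph{arithmetic} if, for some $d>0$, both $\log v$ and $\log(1-v)$ lie in $d\Z$ for $\nu$--almost every $v$. The largest such $d$ is the \emph{span}. Bisection and the golden section are examples. An arithmetic law has finite support in $(0,1)$, because $\max(v,1-v)$ can take only finitely many values. Supports are always taken in $[0,1]$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Psi$ satisfy Assumption~\ref{ass} and let $\nu$ be non--arithmetic. Suppose that one of the following holds:
\begin{enumerate}[(A)]
\item $\Psi$ is Lipschitz on $[0,1)$;
\item $\Psi$ is continuous and strictly increasing on $[0,1]$;
\item the support of $\nu$ contains $0$ or $1$, and at least one of $d\Psi$ and $\nu$ has no atom in $(0,1)$.
\end{enumerate}
Then, from every initial partition, the $(\Psi,\nu)$--process is almost surely equidistributed.
\end{theorem}

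Cases (A) and (B) ask for no regularity of $\nu$. For instance, they cover the max--$k$ and min--$k$ rules for all real $k>0$ when every cut is made at one third. Case (C) covers every rule satisfying Assumption~\ref{ass} when $\nu$ is a Beta law, the uniform law included. Each of (A) and (C) contains Theorem~\ref{thm:MP}.

Equidistribution can fail in two ways that do not occur for uniform cuts. The first is periodicity.

\begin{theorem}\label{thm:arith}
Let $\Psi$ be Lipschitz on $[0,1]$ and satisfy Assumption~\ref{ass}. Let $\nu$ be arithmetic with span $d$.
\begin{enumerate}[(i)]
\item If all ratios of lengths in $\PP_0$ lie in $e^{d\Z}$, then the process is almost surely equidistributed.
\item If $\Psi$ is strictly convex or strictly concave, there is $\lambda_0>1$ with the following property. Started from two intervals whose lengths have ratio in $(1,\lambda_0)$, the process is almost surely not equidistributed.
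\end{enumerate}
\end{theorem}

In particular, for the process started from the single interval $[0,1]$, Theorem~\ref{thm:MP} holds for \emph{every} splitting law. The second obstruction is that the intervals may separate into two populations which never mix. It shows that ``Lipschitz'' in (A) cannot be weakened to ``H\"older''.

\begin{theorem}\label{thm:sep}
Suppose that the support of $\nu$ contains neither $0$ nor $1$, and let $\beta\in(0,1)$. There is a $\beta$--H\"older rule $\Psi$ satisfying \eqref{eq:poly} such that, from every initial partition, the $(\Psi,\nu)$--process is almost surely not equidistributed.
\end{theorem}

Say that $\nu$ \emph{equidistributes} a class of rules if the $(\Psi,\nu)$--process is almost surely equidistributed for every initial partition and every $\Psi$ in the class that satisfies Assumption~\ref{ass}. The three theorems immediately give exact criteria.

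\begin{corollary}\label{cor}
Let $\nu$ be any law on $(0,1)$.
\begin{enumerate}[(i)]
\item It equidistributes the Lipschitz rules (or the $C^1$ rules) if and only if it is non--arithmetic.
\item It equidistributes the continuous rules if and only if its support contains $0$ or $1$.
\item If it has no atoms, it equidistributes all rules if and only if its support contains $0$ or $1$.
\end{enumerate}
\end{corollary}

We have not been able to remove the condition on atoms from (C), and hence from (iii). Nor do we know whether, for arithmetic $\nu$, every Lipschitz rule other than $\Psi(u)=u$ fails to equidistribute from some initial partition.

We follow \cite{Junge,MP22} in comparing the intervals in a fixed part of $[0,1]$ with the whole population. The key observation, that both obey one linear equation whose coefficients depend on the whole population, is Junge's. In those papers the coefficients are then frozen, using the convergence theorem of \cite{MP16}. No such theorem is available for general $\nu$, so we work with an arbitrary subsequential scaling limit.

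By renewal theory, the number of intervals of a given length that are \emph{ever} created in a region is asymptotically proportional to the size of the region. The rule only decides \emph{when} they are cut. We show that the rate at which this happens does not depend on the region. For singular $\Psi$ this takes a second renewal argument, on the scale of single intervals. A maximum principle then shows that the law of the cutting time does not depend on the region either.

\subsection*{General splitting laws}

Non--uniform cuts are classical for two kinds of rule. For the longest--interval rule, deterministic cuts were treated by Kakutani \cite{Kakutani}, and random cuts by van Zwet \cite{vanZwet} and Lootgieter \cite{Lootgieter}; see also \cite{Liu}. The link with branching processes and renewal theory, which lies behind our Lemma~\ref{lem:renewal}, is developed in \cite{Kingman,JN}. Aistleitner and Hofer \cite{AH} found the arithmetic obstruction for Kakutani's deterministic partitions, and Theorem~\ref{thm:arith} is an analogue of their result. The same periodicity is known for growth--fragmentation equations \cite{BDG}. Brennan and Durrett \cite{BD} allowed general splitting laws when the intervals are cut independently, at a rate which is a power of their length.

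In the first of these models the intervals are cut in order of length, and in the second they do not interact. A general $\Psi$--process has neither property.

\section{Formalism}\label{sec:formalism}

This section constructs the scaling limits and reduces Theorem~\ref{thm:main} to two propositions.

Write $U,V$ for generic copies of $U_n,V_n$, and $\filt_n$ for the $\sigma$--field of the first $n$ steps. Let $L_n=Q_{n-1}(U_n)$ be the length cut at step $n$. Note that $A_n(x)$ is non--decreasing and $Q_n(u)$ is non--increasing in $n$. Let $J$ be the jump factor of a tagged fragment, taken independent of $U$:
\[
\E f(J)=\E[Vf(V)+(1-V)f(1-V)].
\]
Set
\[
h(r)=\Pr(J\le r),\qquad H=\E[-\log J]\in(0,\log 2],\qquad \kappa(x,z)=z\,h(x/z)\1_{z>x}.
\]
We have $h(1/2)>0$ and $h(r)\le 2r$, so that $\kappa(x,z)\le 2x$.

\begin{lemma}\label{lem:tight}
We have $A_n(x)\le (n+n_0)x$. There is a constant $C_0=C_0(\nu)$ such that almost surely, for all $u\in(0,1]$,
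\[
\limsup_{n\to\infty} nQ_n(u)\le C_0/\Pr(U\ge u).
\]
\end{lemma}

\begin{proof}
The first bound is clear. Choose $\delta>0$ with $\nu([\delta,1-\delta])>0$, and let $x=Q_n(u)$. The intervals of length at least $\delta x$ that have appeared by time $n$ form a forest. Its leaves do not overlap, so fewer than $1/(\delta x)$ of its vertices have two children. Each step $i\le n$ with $U_i\ge u$ and $V_i\in[\delta,1-\delta]$ cuts such a vertex, because $L_i\ge x$. The Glivenko--Cantelli theorem now gives the claim with $1/C_0=\delta\,\nu([\delta,1-\delta])$.
\end{proof}

No interval of $\PP_n$ is longer than $\max(Q_n(u),1-u)$. By Assumption~\ref{ass}, the mesh of $\PP_n$ therefore tends to $0$.

A \emph{region} is a non--empty union $\Gamma$ of intervals of some $\PP_{n_1}$. There are countably many ways to specify one. We put $\alpha=|\Gamma|$. For $n>n_1$, let $\chi_n$ be the indicator that step $n$ cuts an interval in $\Gamma$, and let $A^\Gamma_n$ be defined like $A_n$, using only the intervals in $\Gamma$. The first $n_1$ steps are ignored. The superscript is dropped when $\Gamma=[0,1]$.

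We shall use the following consequence of Azuma's inequality and the Borel--Cantelli lemma. If $(\xi_{N,j})_{j\ge1}$, $N\in\N$, are martingale difference sequences with a common bound, then almost surely
\begin{equation}\label{eq:lln}
\frac1N\sum_{j\le Nt}\xi_{N,j}\to0\quad\text{for all }t>0.
\end{equation}
Test functions can be taken from countable dense sets, so \eqref{eq:lln} is needed for only countably many arrays. We fix an outcome for which all of these limits and Lemma~\ref{lem:tight} hold. We also fix a region $\Gamma$ and a sequence $N\to\infty$, and define
\[
M^\Gamma_N=\frac1N\sum_n\chi_n\,\delta_{(n/N,\,U_n,\,NL_n)}.
\]
This is a measure in the variables $(t,u,z)\in(0,\infty)\times(0,1]\times(0,\infty)$. By Lemma~\ref{lem:tight} these measures are tight on bounded time intervals. Passing to a subsequence, we may assume that $M^\Gamma_N\to M^\Gamma$ and $M_N\to M$ weakly on such intervals. Then $M^\Gamma\le M$, and the $(t,u)$--marginal of $M$ is $dt\otimes d\Psi$.

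For $\varphi\in C_c(0,\infty)$, let $\gen\varphi(z)=z(\E\varphi(zJ)-\varphi(z))$. This is a bounded continuous function.

\begin{lemma}\label{lem:limit}
For every $t>0$, the functions $A^\Gamma_{\lfloor Nt\rfloor}(\cdot/N)$ converge weakly to the distribution function $F^\Gamma_t$ of a measure of mass $\alpha$ on $(0,\infty)$, and
\begin{align}
\int\varphi\,dF^\Gamma_t&=\int_{s\le t}\gen\varphi(z)\,M^\Gamma(ds,du,dz),\label{eq:weak}\\
F^\Gamma_t(x)&=\int_{s\le t}\kappa(x,z)\,M^\Gamma(ds,du,dz).\label{eq:int}
\end{align}
Let $q_t(u)=\inf\{x:F_t(x)\ge u\}$. There is a non--increasing function $\eta$, depending only on $(\Psi,\nu)$ and vanishing at infinity, such that
\begin{equation}\label{eq:tails}
1-\eta(tx)\le F_t(x)\le tx,\qquad t\,q_t(u)\le C_0/\Pr(U\ge u).
\end{equation}
\end{lemma}

\begin{proof}
The sum of $|I|\varphi(N|I|)$ over the intervals in $\Gamma$ is initially zero when $N$ is large. Its increment at step $n$ is $O(1/N)$. Given the past and the selected interval, this increment has mean $N^{-1}\chi_n\gen\varphi(NL_n)$. So \eqref{eq:lln} gives vague convergence and \eqref{eq:weak}. Lemma~\ref{lem:tight} gives weak convergence and \eqref{eq:tails}.

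Equation \eqref{eq:weak} is an identity between locally finite signed measures, so we may take $\varphi=\1_{(y,x]}$. Then $\gen\varphi(z)=\kappa(x,z)-\kappa(y,z)$, and letting $y\to0$ gives \eqref{eq:int}.
\end{proof}

If $\nu$ is non--arithmetic, let $m(dx)=dx/(Hx)$. If $\nu$ has span $d$, we shall only consider situations in which the $z$--marginal of $M^\Gamma$ is carried by a single coset of $e^{d\Z}$. We then let $m$ be $d/H$ times the counting measure on this coset. In both cases $m$ is invariant under multiplication by $J$, and for every $y>0$,
\[
\pi_y(dz)=\1_{z>y}\,h(y/z)\,m(dz)
\]
is a probability measure.

\begin{lemma}\label{lem:renewal}
There is a measurable family of probability distribution functions $D^\Gamma_x$ on $(0,\infty)$ with the following property. Put $B^\Gamma_x=\E D^\Gamma_{x/J}$ and $\rho^\Gamma_x=B^\Gamma_x-D^\Gamma_x$. Then for all Borel $f\ge0$,
\begin{equation}\label{eq:DB}
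\begin{aligned}
\int zf(t,z)\,dM^\Gamma&=\alpha\iint f(t,x)\,dD^\Gamma_x(t)\,m(dx),\\
\int z\,\E f(t,zJ)\,dM^\Gamma&=\alpha\iint f(t,x)\,dB^\Gamma_x(t)\,m(dx).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
dF^\Gamma_t(x)=\alpha\rho^\Gamma_x(t)\,m(dx),\qquad F^\Gamma_t(y)=\alpha\int D^\Gamma_z(t)\,\pi_y(dz).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the $z$--marginal of $z\,M^\Gamma$. Letting $t\to\infty$ in \eqref{eq:int} gives
\[
\int_{z>x}h(x/z)\,\mu(dz)=\alpha\quad\text{for all }x>0.
\]
In particular $\mu((x,2x])\le\alpha/h(1/2)$. Letting $t\to\infty$ in \eqref{eq:weak} now gives $\int\E\varphi(zJ)\,\mu(dz)=\int\varphi\,d\mu$. Hence $g(y)=\int\varphi(ze^y)\,\mu(dz)$ is a bounded continuous solution of $g(y)=\E g(y+\log J)$. By the Choquet--Deny theorem \cite[Chapter XI]{Feller}, every point of the support of $\log J$ is a period of $g$. Thus $\mu$ is a multiple of $m$, and the last display shows that $\mu=\alpha m$.

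Disintegration gives the first line of \eqref{eq:DB}, and the invariance of $m$ gives the second. Finally, \eqref{eq:rho} restates \eqref{eq:weak} and \eqref{eq:int}.
\end{proof}

Among all the intervals of rescaled length $x$ that ever appear in $\Gamma$, a fraction $B^\Gamma_x(t)$ has been created by time $t$, and a fraction $D^\Gamma_x(t)$ has been cut. For $m$--almost every $x$ we have $0\le\rho^\Gamma_x\le1$ and $\alpha\,dD^\Gamma_x\le dD_x$.

For $\ep\in(0,1/2)$, let $I_\ep=[\ep,1]$ if $\Pr(U=1)>0$, and $I_\ep=[\ep,1-\ep]$ otherwise. In both cases $\Pr(U\notin I_\ep)\to0$ as $\ep\to0$.

\begin{proposition}\label{prop:rate}
Under the hypotheses of Theorem~\ref{thm:main}, there are constants $C_\ep<\infty$ such that the following holds for $m$--almost every $x$. On the set $\{t:0<F_t(x)<1\}$ there is a measure $\Lambda_x$ with
\[
dD^\Gamma_x(t)=\rho^\Gamma_x(t)\,\Lambda_x(dt),\qquad dD_x(t)=\rho_x(t)\,\Lambda_x(dt),
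\]
and $\Lambda_x(\{t:F_t(x)\in I_\ep\setminus\{1\}\})\le C_\ep$.
\end{proposition}

\begin{proposition}\label{prop:max}
Under the hypotheses of Theorem~\ref{thm:main}, $D^\Gamma_x=D_x$ for $m$--almost every $x$.
\end{proposition}

These are proved in Sections~\ref{sec:rate} and~\ref{sec:max}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Along our subsequence, \eqref{eq:DB} and Proposition~\ref{prop:max} give
\begin{equation}\label{eq:count}
\lim_N\frac1N\sum_{n\le N}\chi_n=\alpha\int D^\Gamma_x(1)\,\frac{m(dx)}x=\alpha\int D_x(1)\,\frac{m(dx)}x=\alpha .
\end{equation}
The original sequence was arbitrary, so every region receives an asymptotic fraction of the points equal to its length. Since the mesh tends to $0$, this implies equidistribution.
\end{proof}

\section{The cutting rate}\label{sec:rate}

Here we prove Proposition~\ref{prop:rate}. The measure $\Lambda_x$ will be defined in terms of $F$ alone. As $[0,1]$ is itself a region, it is then enough to prove the formula for $D^\Gamma_x$.

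Since $\nu$ is non--arithmetic, \eqref{eq:int} and \eqref{eq:rho} give
\begin{equation}\label{eq:lip}
|F_t(x)-F_s(x)|\le 2x|t-s|,\qquad |F_t(x)-F_t(y)|\le |\log(x/y)|/H.
\end{equation}
Thus $F$ is continuous and $q_t$ is strictly increasing. By monotonicity in both variables, $A_{\lfloor Nt\rfloor}(x/N)\to F_t(x)$ locally uniformly. Since $A_{n-1}(L_n-)<U_n\le A_{n-1}(L_n)$, it follows that
\begin{equation}\label{eq:graph}
u=F_t(z)\quad M\text{--almost everywhere}.
\end{equation}

It is convenient to index intervals by their rank $u$. Let $a_n(u)$ be the fraction of the intervals of length $Q_n(u)$ that lie in $\Gamma$, and let $R_n(u)=\int_0^ua_n(v)\,dv$. The function $R_n$ is $1$--Lipschitz and $R_n\circ A_n=A_n^\Gamma$. Hence
\[
R_{\lfloor Nt\rfloor}(u)\to R(t,u):=F^\Gamma_t(q_t(u)),\qquad 0<u<1.
\]
Let $c(t,u)$ be the density of the $(t,u)$--marginal of $M^\Gamma$ with respect to $dt\otimes d\Psi$. Since $\E[\chi_{n+1}\mid\filt_n,U_{n+1}]=a_n(U_{n+1})$, \eqref{eq:lln} shows that
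\begin{equation}\label{eq:weakstar}
a_{\lfloor Nt\rfloor}(u)\to c(t,u)\quad\text{weakly--$*$ in }L^\infty(dt\otimes d\Psi).
\end{equation}

\subsection{Lipschitz rules}

Assume (A), and let $\psi$ be a bounded density of $d\Psi$ on $(0,1)$. The convergence of $R_n$ implies that $a_{\lfloor Nt\rfloor}(u)\to\partial_uR(t,u)$ weakly--$*$ in $L^\infty(dt\otimes du)$. So $c=\partial_uR$ on $\{u<1\}$.

For each $t$, the function $F_t$ takes all but countably many of its values only once. By \eqref{eq:graph}, $z=q_t(u)$ holds $M$--almost everywhere on $\{u<1\}$. The image of $\partial_uR(t,u)\,du$ under $q_t$ is $dF^\Gamma_t$. Therefore, on $\{F_t(z)<1\}$, the $(t,z)$--marginal of $M^\Gamma$ is $\psi(F_t(z))\,dF^\Gamma_t(z)\,dt$. By \eqref{eq:DB} and \eqref{eq:rho}, we may take
\[
\Lambda_x(dt)=x\,\psi(F_t(x))\,dt.
\]
By \eqref{eq:tails}, $tx$ is bounded on the set where $F_t(x)\in I_\ep\setminus\{1\}$. This proves Proposition~\ref{prop:rate} in case (A).

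\emph{For the rest of this section we assume (B) or (C).}

\subsection{Level sets and flux}

\begin{lemma}\label{lem:levels}
Consider the equation $F_t(x)=u$ with $u\in(0,1)$.
\begin{enumerate}[(i)]
\item For $d\Psi\otimes m$--almost every $(u,x)$ it has a unique solution $t=\tau_x(u)$. For $dt\otimes d\Psi$--almost every $(t,u)$ it has a unique solution $x=q_t(u)$.
\item If $\Pr(U=1)>0$, then $\limsup_N NQ_{\lfloor Nt\rfloor}(1)\le q_s(1)$ whenever $s<t$.
\item We have $z=q_t(u)$ for $M$--almost every $(t,u,z)$, including those with $u=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions exist by \eqref{eq:tails} and continuity. A monotone function takes only countably many values more than once, so Fubini's theorem gives (i) for the continuous part of $d\Psi$.

Atoms occur only in case (C), where $\kappa(x,z)>0$ for all $z>x$. By \eqref{eq:int}, \eqref{eq:graph} and Assumption~\ref{ass}, the function $t\mapsto F_t(x)$ is then strictly increasing as long as it is below $1$. This gives uniqueness of $\tau_x(u)$. It also shows that, for fixed $u<1$, the intervals $\{x:F_t(x)=u\}$ are disjoint for different $t$. Only countably many of them can be non--degenerate, and (i) follows.

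Suppose $\Pr(U=1)>0$. We have $F_r(y)=1$ for all $r\ge s$ and $y\ge q_s(1)$. Since $\kappa(y,z)>0$ for $y<z\le2y$, \eqref{eq:int} shows that $M$ gives no mass to lengths $z>q_s(1)$ after time $s$. The steps $n\in(Ns,Nt]$ with $U_n=1$ have positive density and satisfy $L_n\ge Q_{\lfloor Nt\rfloor}(1)$. This proves (ii).

It also shows, with \eqref{eq:graph}, that $q_t(1)\le z\le q_{t-}(1)$ holds $M$--almost everywhere on $\{u=1\}$. As $q_t(1)$ is monotone in $t$, this gives (iii) on $\{u=1\}$. On $\{u<1\}$ it follows from (i) and \eqref{eq:graph}.
\end{proof}

Define the \emph{flux} through the length $x$ by
\[
\Phi_t(x)=\int\kappa(x,q_t(v))\,d\Psi(v).
\]

\begin{lemma}\label{lem:flux}
There is $C_\ep<\infty$ such that $\Phi_t(x)\ge x/C_\ep$ whenever $F_t(x)\in I_\ep\setminus\{1\}$.
\end{lemma}

\begin{proof}
Assume (C), so that $h(r)>0$ for all $r>0$. Let $S=\{1\}$ if $\Pr(U=1)>0$. Otherwise let $S=(1-\ep,1-\ep']$, with $\ep'>0$ so small that $\Pr(U\in S)>0$. By \eqref{eq:tails}, there is $C$ depending on $\ep$ such that $\ep/t\le x<q_t(v)\le C/t$ for all $v\in S$. Hence $\Phi_t(x)\ge x\,h(\ep/C)\Pr(U\in S)$.

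Assume (B). We have
\begin{equation}\label{eq:fluxB}
\Phi_t(x)\ge x\,h(1/2)\,\bigl(\Psi(F_t(2x))-\Psi(F_t(x))\bigr).
\end{equation}
Let $\mathfrak F$ be the class of families $(F_t)_{t>0}$ of distribution functions that satisfy $1-\eta(tx)\le F_t(x)\le tx$, \eqref{eq:lip} and
\[
\frac d{dt}\int\varphi\,dF_t=\int\gen\varphi\,d(\Psi\circ F_t),\qquad\varphi\in C_c(0,\infty).
\]
The right side is continuous in $t$, because $\Psi$ is continuous. Our limit belongs to $\mathfrak F$ by \eqref{eq:weak} and Lemma~\ref{lem:levels}. By the Arzel\`a--Ascoli theorem, $\mathfrak F$ is compact for locally uniform convergence. It is also invariant under the scalings $F_t(x)\mapsto F_{\lambda t}(x/\lambda)$. We may thus take $x=1$, and then $F_t(1)\in I_\ep$ confines $t$ to a compact subset of $(0,\infty)$. By \eqref{eq:fluxB} and compactness, it suffices to prove that $F_t(2x)>F_t(x)$ whenever $F\in\mathfrak F$ and $F_t(x)<1$.

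Let $\varphi\ge0$ vanish on the support of $dF_t$. Then $s\mapsto\int\varphi\,dF_s$ has a minimum at $t$, so $\int z\,\E\varphi(zJ)\,d(\Psi\circ F_t)(z)=0$. As $\Psi$ is strictly increasing, $d(\Psi\circ F_t)$ and $dF_t$ have the same support. This support is therefore stable under multiplication by any $r\in(0,1)$ in the support of $J$. Since $\nu\ne\delta_{1/2}$, there is such an $r$ in $(1/2,1)$. If $F_t(x)<1$, the support of $dF_t$ has a point above $x$. Multiplying it repeatedly by $r$, we find a point of the support in $(x,2x)$.
\end{proof}

\subsection{Renewal at a fixed rank}

As longer intervals are cut, the intervals just below rank $u$ are pushed past $u$ by a random walk. We show that, on average, those found at rank $u$ have the same composition as those that go past it.

First note that
\begin{equation}\label{eq:Rstep}
|R_{n+1}(u)-R_n(u)|\le 3Q_n(u).
\end{equation}
To see this, line up the intervals by increasing length, with ties in uniformly random order. Then $R_n(u)$ is the expected amount of $\Gamma$ in the first $u$ units of the line. Inserting an interval changes this by at most its length, and not at all if it is longer than the interval at position $u$. One step consists of two insertions into $\PP_n$, followed by the reverse of an insertion into $\PP_{n+1}$.

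For $K\in\N$ and $n=K\lfloor Nt/K\rfloor$, set
\[
\Delta_N(t,u)=\frac NK\,\E[R_{n+K}(u)-R_n(u)\mid\filt_n],\qquad
\bar a_N(t,u)=\frac1K\sum_{i=0}^{K-1}\E[a_{n+i}(u)\mid\filt_n].
\]
These are computed from the transition kernel of the process, for every $u$.

\begin{lemma}\label{lem:local}
For $dt\otimes d\Psi$--almost every $(t,u)$ with $u<1$,
\[
\lim_{K\to\infty}\limsup_{N}\Bigl|\Delta_N(t,u)-\int\kappa(q_t(u),q_t(v))\bigl(\bar a_N(t,v)-\bar a_N(t,u)\bigr)\,d\Psi(v)\Bigr|=0.
\]
\end{lemma}

\begin{proof}
Write $q=q_t$ and $x=q(u)$. Restart the process from the partition $\PP_n$ of our fixed outcome, and call this time $0$. We drive the next $K$ steps by variables $(U_i,V_i)$ that do not depend on $N$. Probabilities in this proof refer to these steps. After discarding a null set of $(t,u)$, we have the following three facts.

\begin{enumerate}[(a)]
\item For $v=u$ and for $d\Psi$--almost every $v$, we have $NQ_i(v)\to q(v)$ for all $i\le K$, whatever the outcome of the steps. Indeed, one step changes $A_i(y/N)$ by at most $2y/N$, so Lemma~\ref{lem:levels}(i) applies for $v<1$. For $v=1$ the same observation gives the lower bound. The upper bound follows from Lemma~\ref{lem:levels}(ii) when $s\mapsto q_s(1)$ is continuous at $t$.
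\item $\Pr(q(U)J=x)=0$. This is clear if $\nu$ has no atoms. Otherwise $d\Psi$ has no atoms in $(0,1)$, and we have only excluded countably many $u$ for each $t$.
\item If $u$ is an atom of $d\Psi$, the lengths at time $0$ are distinct for large $N$. Indeed, $\nu$ then has no atoms, so almost surely there are no ties once all the initial intervals have been cut.
\end{enumerate}

\emph{Step 1: an exact identity.} If $U_i\ge u$, let $W_i$ be the total length of the pieces created at step $i$ that are shorter than $x/N$. If $U_i<u$, let $W_i=0$. Put $S_i=W_1+\dots+W_i$. We claim that almost surely, for large $N$ and all $i\le K$,
\begin{equation}\label{eq:shift}
a_i(u)=a_0(u-S_i),\qquad R_i(u)=R_0(u-S_i)+\sum_{j\le i}\chi_jW_j.
\end{equation}

Let $y=Q_i(u)$, so that $Ny\to x$. By (a) and (b), the rescaled length of each new piece has a limit different from $x$. The same is true of each interval that is cut, unless $U_j=u$, in which case (c) applies. Hence the intervals of length $y$ are the same at times $0$ and $i$. A step $j\le i$ with $U_j\ge u$ cuts an interval of length at least $y$. A step with $U_j<u$ cuts one shorter than $y$, since $q(U_j)<x$. Therefore
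\[
A_i(y-)=A_0(y-)+S_i,\qquad A^\Gamma_i(y-)=A^\Gamma_0(y-)+\sum_{j\le i}\chi_jW_j.
\]
In particular $Q_0(u-S_i)=y$, and \eqref{eq:shift} follows.

\emph{Step 2: reduction to a random walk.} The variables $NW_i\le2x$ converge almost surely to independent copies $w_i$ of
\[
w=\1_{U\ge u}\;q(U)\bigl(V\1_{q(U)V<x}+(1-V)\1_{q(U)(1-V)<x}\bigr).
\]
By (b), the mean of $w$ is $\bar w=\Phi_t(x)+x\Pr(U=u)$, which is positive by Lemma~\ref{lem:flux}. Since $\chi_j$ is determined before $V_j$ is used,
\[
\E[\chi_jw_j]=\int\kappa(x,q(v))\,\E a_{j-1}(v)\,d\Psi(v)+x\Pr(U=u)\,\E a_{j-1}(u).
\]
Let $f_N(r)=a_0(u-r/N)$. By \eqref{eq:shift}, \eqref{eq:Rstep} and bounded convergence, the expression inside the absolute value in the lemma is
\begin{equation}\label{eq:error}
\frac1K\,\E\Bigl[\bar w\sum_{i=0}^{K-1}f_N(NS_i)-\int_0^{NS_K}f_N(r)\,dr\Bigr]
\end{equation}
up to a term that vanishes as $N\to\infty$.

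The law of $w$ is not carried by any lattice $b\Z$. In case (B), $q(U)$ has no atoms, so $w$ has no atom except possibly at $0$. In case (C), $w$ takes arbitrarily small positive values, namely when $U>u$ and $\min(V,1-V)$ is small.

\emph{Step 3: Blackwell's theorem.} Let $\sigma_i=w_1+\dots+w_i$. Fix $\theta\in(0,x)$ and consider the cells $[j\theta,(j+1)\theta)$. By Blackwell's renewal theorem \cite[Chapter XI]{Feller}, the expected number of $i\ge 0$ with $\sigma_i$ in the $j$th cell tends to $\theta/\bar w$ as $j\to\infty$. By the law of large numbers and the elementary renewal theorem,
\[
\E|\sigma_K-\bar wK|=o(K),\qquad \E\bigl|\#\{i:\sigma_i<\bar wK\}-K\bigr|=o(K).
\]

The function $f_N$ is a step function with values in $[0,1]$. The intervals whose rank is within $O(1/N)$ of $u$ have rescaled length tending to $x$. So for large $N$, the jumps of $f_N$ in $[0,2x(K+1)]$ are at least $x/2$ apart. Thus, for all but $O(K)$ of the indices $j<\bar wK/\theta$, the function $f_N$ is constant on the union of the $j$th cell and its neighbours. The implied constant is absolute. Finally, $\max_{i\le K}|NS_i-\sigma_i|<\theta$ with probability tending to $1$.

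It follows that, for large $N$, each of the two terms in the bracket in \eqref{eq:error} has expectation
\[
\theta\sum_{j<\bar wK/\theta}f_N(j\theta)+O(\theta K)+o(K),
\]
where the bounds on the errors do not depend on $f_N$. Let $N\to\infty$, then $K\to\infty$, and then $\theta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rate} in cases (B) and (C)}

We compute the increments of $R(\cdot,u)$ in two ways.

Let $\varphi\in C_c(0,1)$ and $0<s<t$. Divide the steps between $Ns$ and $Nt$ into blocks of length $K$. By \eqref{eq:Rstep} and Lemma~\ref{lem:tight}, the increment of $\int\varphi R_n\,d\Psi$ over a block is $O(K/N)$. To make this bound deterministic, omit the blocks that begin with $NQ_n(\max\operatorname{supp}\varphi)$ above a suitable constant; for large $N$ there are none. Then \eqref{eq:lln} gives
\[
\int_s^t\!\!\int\varphi(u)\Delta_N(r,u)\,d\Psi(u)\,dr\to\int\varphi(u)\bigl(R(t,u)-R(s,u)\bigr)\,d\Psi(u).
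\]
In the same way, \eqref{eq:lln} and \eqref{eq:weakstar} show that $\bar a_N\to c$ weakly--$*$ for each $K$. On $[s,t]\times\operatorname{supp}\varphi$, the expression in Lemma~\ref{lem:local} is bounded, for large $N$, by a constant independent of $K$. We may therefore integrate it and let $N\to\infty$ and $K\to\infty$. We find that, for $d\Psi$--almost every $u<1$ and all rational $0<s<t$,
\begin{equation}\label{eq:R1}
R(t,u)-R(s,u)=\int_s^t\!\!\int\kappa(q_r(u),q_r(v))\bigl(c(r,v)-c(r,u)\bigr)\,d\Psi(v)\,dr.
\end{equation}

Fix such a $u$, for which the two statements of Lemma~\ref{lem:levels}(i) hold for almost every $x$ and almost every $t$. Write $\tau_x=\tau_x(u)$. By \eqref{eq:rho}, $R(t,u)=\alpha\int_{\tau_x\ge t}\rho^\Gamma_x(t)\,m(dx)$. Hence
\begin{equation}\label{eq:R2}
\begin{aligned}
R(t,u)-R(s,u)={}&\alpha\int_{\tau_x\ge s}\bigl(\rho^\Gamma_x(t\wedge\tau_x)-\rho^\Gamma_x(s)\bigr)\,m(dx)\\
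&-\alpha\int_{s\le\tau_x<t}\rho^\Gamma_x(\tau_x)\,m(dx).
\end{aligned}
\end{equation}
Apply \eqref{eq:DB} to the indicator of $\{(r,x):s<r\le t,\ F_r(x)\le u\}$. For almost every $r\in(s,t]$ the section of this set is $(0,q_r(u)]$, so both integrals in \eqref{eq:DB} are finite. Subtracting them and using Lemma~\ref{lem:levels}(iii), we see that the first term on the right of \eqref{eq:R2} equals
\[
\int_s^t\!\!\int\kappa(q_r(u),q_r(v))\,c(r,v)\,d\Psi(v)\,dr.
\]

Comparing \eqref{eq:R1} with \eqref{eq:R2}, we conclude that the image of $\alpha\rho^\Gamma_x(\tau_x)\,m(dx)$ under $x\mapsto\tau_x$ is $c(r,u)\Phi_r(q_r(u))\,dr$. Outside a Lebesgue--null set of $r$, the relation $r=\tau_x$ forces $x=q_r(u)$. The flux is positive by Lemma~\ref{lem:flux}. So for all Borel $f\ge0$,
\[
\int q_r(u)f(r,q_r(u))\,c(r,u)\,dr=\alpha\int f(\tau_x,x)\,\rho^\Gamma_x(\tau_x)\,\frac{x}{\Phi_{\tau_x}(x)}\,m(dx).
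\]
Now integrate over $u\in(0,1)$ against $d\Psi$. The left side becomes $\int_{u<1}zf(r,z)\,dM^\Gamma$. By \eqref{eq:DB} and \eqref{eq:graph}, the required formula holds when $\Lambda_x$ is the image of
\[
\frac{x}{\Phi_{\tau_x(u)}(x)}\,\1_{u<1}\,d\Psi(u)
\]
under $u\mapsto\tau_x(u)$. The bound on $\Lambda_x$ follows from Lemma~\ref{lem:flux}. \qed

\section{A maximum principle}\label{sec:max}

We now deduce Proposition~\ref{prop:max} from Proposition~\ref{prop:rate}. Set
\[
G_x=D^\Gamma_x-D_x,\quad \widetilde G_x=\E G_{x/J},\quad \gamma(x)=\sup_t|G_x(t)|,\quad\widetilde\gamma(x)=\E\gamma(x/J).
\]
Then $|\widetilde G_x|\le\widetilde\gamma(x)$ and $\rho^\Gamma_x-\rho_x=\widetilde G_x-G_x$. The cuts made at extreme ranks are measured by
\[
e_\ep(x)=\frac1\alpha\int\1_{F_t(x)\notin I_\ep}\,dD_x(t).
\]

\begin{lemma}\label{lem:e}
As $\ep\to0$, we have $\sup_y\int e_\ep\,d\pi_y\to0$, and $e_\ep\to0$ almost everywhere.
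\end{lemma}

\begin{proof}
By \eqref{eq:DB} and \eqref{eq:graph}, $\alpha\int e_\ep\,d\pi_y=\int\kappa(y,z)\1_{u\notin I_\ep}\,dM$. Split this integral at time $r/y$. Using $\kappa\le2y$ before that time, and \eqref{eq:int} and \eqref{eq:tails} after it, we bound it by $2r\,\Pr(U\notin I_\ep)+\eta(r)$. As $r$ is arbitrary, the first claim follows. So does the second, since $e_\ep$ is monotone in $\ep$ and $\pi_y\ge h(1/2)\,m$ on $(y,2y]$.
\end{proof}

\begin{lemma}\label{lem:contract}
Almost everywhere, $(\gamma-e_\ep)_+\le(1-e^{-C_\ep})(\widetilde\gamma-e_\ep)_+$.
\end{lemma}

\begin{proof}
If $F_t(x)<\ep$, then $D_x(t)$ and $D^\Gamma_x(t)$ both lie in $[0,e_\ep(x)]$. If $F_t(x)$ is above $I_\ep$, the same is true of $1-D_x(t)$ and $1-D^\Gamma_x(t)$. In both cases $|G_x(t)|\le e_\ep(x)$.

By \eqref{eq:rho}, for each rational $t$ we have $D_x(t)=D^\Gamma_x(t)=1$ for almost every $x\ge q_t(1)$. By right--continuity, for almost every $x$ we have $G_x(t)=0$ at all times $t$ with $F_t(x)=1$.

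It remains to consider $t$ with $F_t(x)\in I_\ep\setminus\{1\}$. Let $s$ be the first time at which $F_s(x)=\ep$, so that $|G_x(s-)|\le e_\ep(x)$. By Proposition~\ref{prop:rate}, $dG_x=(\widetilde G_x-G_x)\,d\Lambda_x$ on $[s,t]$. Let $\Lambda^c_x$ be the continuous part of $\Lambda_x$, and put
\[
Z(r)=e^{\Lambda^c_x([s,r])}\prod_{s\le r'\le r}\bigl(1+\Lambda_x(\{r'\})\bigr),\qquad Z(s-)=1.
\]
Then $1\le Z(t)\le e^{C_\ep}$ and $dZ(r)=Z(r-)\,\Lambda_x(dr)$. Hence
\[
d(ZG_x)(r)=Z(r-)\,dG_x(r)+G_x(r)\,dZ(r)=\widetilde G_x(r)\,dZ(r).
\]
Integrating over $[s,t]$ gives
\[
|G_x(t)|\le\frac{e_\ep(x)}{Z(t)}+\Bigl(1-\frac1{Z(t)}\Bigr)\widetilde\gamma(x)\le e_\ep(x)+(1-e^{-C_\ep})\bigl(\widetilde\gamma(x)-e_\ep(x)\bigr)_+.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Letting $\ep\to0$ in Lemma~\ref{lem:contract} shows that $\gamma\le\widetilde\gamma$ almost everywhere. Therefore $(\widetilde\gamma-e_\ep)_+\le(\gamma-e_\ep)_++\widetilde\gamma-\gamma$, and the same lemma gives
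\begin{equation}\label{eq:dissip}
\gamma\le e_\ep+e^{C_\ep}(\widetilde\gamma-\gamma).
\end{equation}
Let $g(y)=\int\gamma\,d\pi_y\in[0,1]$. For $y<y'$, the density of $\pi_{y'}-\pi_y$ with respect to $m$ is $\Pr(y<zJ\le y')-\1_{y<z\le y'}$. By the invariance of $m$,
\[
g(y')-g(y)=\int_{(y,y']}(\widetilde\gamma-\gamma)\,dm.
\]
So $g$ is non--decreasing and $\widetilde\gamma-\gamma$ is $m$--integrable. Since $\pi_y\le\1_{(y,\infty)}m$, it follows that $\int(\widetilde\gamma-\gamma)\,d\pi_y\to0$ as $y\to\infty$. Now \eqref{eq:dissip} yields
\[
\sup_yg(y)=\lim_{y\to\infty}g(y)\le\sup_y\int e_\ep\,d\pi_y.
\]
By Lemma~\ref{lem:e}, $g$ vanishes. Hence $\gamma=0$ almost everywhere.
\end{proof}

\section{Arithmetic splitting laws}

In this section we prove Theorem~\ref{thm:arith}. Let $C$ be a Lipschitz constant for $\Psi$, and put $m_0=d/H$.

Suppose that all lengths in $\Gamma$ lie in one coset of $e^{d\Z}$. Along a subsequence, $N$ times this coset converges to a coset $\LL$, and Lemma~\ref{lem:renewal} applies. In both situations below, the intervals whose rescaled length is close to a given $x\in\LL$ all have exactly the same length. Their ranks fill an interval which, at time $\lfloor Nt\rfloor$, converges to $[F_t(x-),F_t(x)]$. Let $\psi_x(t)\in[0,C]$ be the slope of the chord of $\Psi$ over this limiting interval, or $0$ if it is a point.

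The probability that the next step cuts one of these intervals lying in $\Gamma$ is their total length in $\Gamma$, multiplied by the slope of $\Psi$ over the ranks. It converges to $\alpha m_0\rho^\Gamma_x(t)\psi_x(t)$. By \eqref{eq:lln} and \eqref{eq:DB}, $D^\Gamma_x$ is Lipschitz and
\begin{equation}\label{eq:ode}
(D^\Gamma_x)'=x\,\psi_x\,\rho^\Gamma_x.
\end{equation}
Taking $y=e^{-d}x$ in \eqref{eq:rho}, and using $h(e^{-d})=1$ and $\alpha-F^\Gamma_t\le1-F_t$, we also get
\begin{equation}\label{eq:atail}
\alpha m_0\bigl(1-D^\Gamma_x(t)\bigr)\le\eta(e^{-d}tx).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $G_x:[0,\infty)\to[-1,1]$, $x\in\LL$, be Lipschitz functions with $G_x(0)=0$. Suppose that $G_x(t)\to0$ uniformly as $tx\to\infty$, and that
\[
G_x'\le b_x\,(\E G_{x/J}-G_x)\quad\text{almost everywhere},
\]
where $0\le b_x(t)\le Cx$. Then $G_x\le0$ for all $x$.
\end{lemma}

\begin{proof}
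Suppose that $s=\sup_{x,t}G_x(t)>0$. Choose $r$ so that $G_x(t)\le s/2$ when $tx\ge r$. We have $(s-G_x)'\ge-Cx(s-G_x)$, so $G_x(t)\le s(1-e^{-Cr})$ when $tx\le r$. This contradicts the definition of $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
For (i), all lengths lie in a single coset. By \eqref{eq:ode} and \eqref{eq:atail}, Lemma~\ref{lem:comp} applies to $\pm(D^\Gamma_x-D_x)$ with $b_x=x\psi_x$. Hence $D^\Gamma_x=D_x$, and we conclude as in \eqref{eq:count}.

For (ii), let $1<\lambda<e^d$. Start from intervals $\Gamma^-$ and $\Gamma^+$ of lengths $\alpha_-=1/(1+\lambda)$ and $\alpha_+=\lambda\alpha_-$. Suppose, for a contradiction, that equidistribution has positive probability for a sequence of values $\lambda\downarrow1$. For each of them, fix an equidistributed outcome as in Section~\ref{sec:formalism}, and take a scaling limit along a subsequence of $N=\lfloor e^{dj}/\alpha_-\rfloor$. The limiting lengths in $\Gamma^-$ and $\Gamma^+$ lie in the disjoint cosets $\LL=e^{d\Z}$ and $\lambda\LL$.

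For $x\in\LL$, write $D^-_x=D^{\Gamma^-}_x$, $D^+_x=D^{\Gamma^+}_{\lambda x}$ and $\rho^\pm_x=\E D^\pm_{x/J}-D^\pm_x$. Let $u_0=F_t(x-)$, $u_1=F_t(x)$ and $u_2=F_t(\lambda x)$. By \eqref{eq:rho} and \eqref{eq:ode},
\begin{equation}\label{eq:two}
\begin{aligned}
u_1-u_0&=\alpha_-m_0\rho^-_x,&\qquad \alpha_-m_0(D^-_x)'&=x\bigl(\Psi(u_1)-\Psi(u_0)\bigr),\\
u_2-u_1&=\alpha_+m_0\rho^+_x,& \alpha_+m_0(D^+_x)'&=\lambda x\bigl(\Psi(u_2)-\Psi(u_1)\bigr).
\end{aligned}
\end{equation}
Counting points as in \eqref{eq:count}, equidistribution gives
\begin{equation}\label{eq:sums}
\sum_{x\in\LL}\frac{D^-_x(t)}x=\frac t{m_0}=\sum_{x\in\LL}\frac{D^+_x(t)}{\lambda x}.
\end{equation}

For each $x$, the functions $D^\pm_x,u_0,u_1,u_2$ are Lipschitz in $t$, uniformly in $\lambda$. Since $u_2\le\lambda tx$, \eqref{eq:two} also gives $D^\pm_x(t)\le\min(1,C't^2x^2)$ with $C'$ independent of $\lambda$. We may therefore let $\lambda\downarrow1$ along a subsequence. The limiting functions satisfy \eqref{eq:atail}, \eqref{eq:two} and \eqref{eq:sums} with $\lambda=1$ and $\alpha_\pm=1/2$. We work with these from now on.

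Suppose that $\Psi$ is strictly convex. Let $\psi^-\le\psi^+$ be its slopes over $[u_0,u_1]$ and $[u_1,u_2]$. If one of these intervals is a point, give it the slope of the other, and if both are, take both slopes to be $0$. Then $G_x=D^-_x-D^+_x$ satisfies
\[
G_x'=x\psi^-\rho^-_x-x\psi^+\rho^+_x\le x\psi^-(\E G_{x/J}-G_x).
\]
Lemma~\ref{lem:comp} gives $D^-_x\le D^+_x$, and \eqref{eq:sums} forces equality. If $\Psi$ is strictly concave, we reach the same conclusion by exchanging the signs.

By \eqref{eq:two}, for almost every $t$ we now have both $u_1-u_0=u_2-u_1$ and $\Psi(u_1)-\Psi(u_0)=\Psi(u_2)-\Psi(u_1)$. Strict convexity or concavity implies that $u_0=u_2$. Then $D^-_x$ vanishes identically, which contradicts \eqref{eq:atail}.
\end{proof}

\section{Two populations}

We finish with the proof of Theorem~\ref{thm:sep}. Let $\nu$ be carried by $[\delta,1-\delta]$, where $0<\delta\le1/2$. For a parameter $p\in(0,1/8)$ to be chosen below, let
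\[
\Psi(u)=(1-p)\bigl(1-(1-2u)_+^\beta\bigr)+p\,(4u-3)_+.
\]
This rule is $\beta$--H\"older, and $1-\Psi(u)\ge p(1-u)$. Almost surely each step is either \emph{low}, meaning $U_n\le1/2$, or \emph{high}, meaning $U_n>3/4$. High steps have probability $p$. We show that they act on much longer intervals than almost all low steps do.

\begin{lemma}\label{lem:high}
Almost surely, $Q_n(3/4)\ge1/(16pn)$ for large $n$.
\end{lemma}

\begin{proof}
Let $k_n$ be the least number of intervals of $\PP_n$ with total length at least $3/8$. A step raises $k_n$ by at most $1$. Once the mesh is below $1/8$, the $k_n$ longest intervals have total length less than $1/2$. A low step then leaves the $k_n$ largest lengths unchanged. Hence $k_n\le2pn$ for large $n$. The intervals longer than $Q_n(3/4)$ have total length at most $1/4$, so $k_nQ_n(3/4)\ge1/8$.
\end{proof}

\begin{lemma}\label{lem:low}
There is a constant $C_1=C_1(\beta,\delta)$, not depending on $p$, such that almost surely $A_n(C_1/n)\ge1/2-n^{-1/2}$ for large $n$.
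\end{lemma}

\begin{proof}
Let $x=C_1/n$ and $g(\ell)=(1-\delta x/\ell)\1_{\ell>x}$. Put
\[
Y_i=\bigl(\tfrac12-A_i(x)\bigr)_+,\qquad Z_i=\int_0^{1/2}g(Q_i(u))\,du.
\]
Then $Y_i/2\le Z_i\le Y_i\le1/2$. Since $g$ is non--decreasing, $Z_i$ is non--increasing in $i$. For the same reason, $Z_i$ is the minimum of $\sum_{I\in\PP_i}|I\cap S|\,g(|I|)$ over sets $S\subset[0,1]$ of measure $1/2$.

Suppose that $A_i(x)<U_{i+1}\le1/2-Q_i(1/2)$. Then the selected interval has some length $\ell>x$ and is contained in a minimizing set $S$. Both of its pieces are longer than $\delta x$. Its contribution $\ell-\delta x$ to the sum is thus replaced by at most $\ell-2\delta x$, and
\begin{equation}\label{eq:drop}
Z_{i+1}\le Z_i-\delta x.
\end{equation}

For $1\le j\le j_n=\lceil\frac12\log_2n\rceil$, choose consecutive blocks of $\lfloor c_1n2^{-j(1-\beta)}\rfloor$ steps in $(n/2,n]$. This is possible if $c_1=c_1(\beta)>0$ is small. Call a step in the $j$th block \emph{good} if its variable $U$ lies in $(\frac12-2^{-j-1},\frac12-2^{-j-2}]$. This has probability at least $\frac12(1-2^{-\beta})2^{-j\beta}$. We have $n2^{-j}\ge\sqrt n/2$. By Chernoff's bound and the Borel--Cantelli lemma, there is $c_2=c_2(\beta)>0$ such that almost surely, for large $n$ and all $j\le j_n$, the $j$th block has at least $c_2n2^{-j}$ good steps. By Lemma~\ref{lem:tight}, for large $n$ we also have $Q_i(1/2)\le2^{-j_n-2}$ throughout the blocks.

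Take $C_1=1/(c_2\delta)$. Suppose that $Z\le2^{-j}$ at the start of block $j$, as is true for $j=1$. While $Z_i>2^{-j-1}$ we have $A_i(x)<\frac12-2^{-j-1}$, so \eqref{eq:drop} applies at each good step. Since $c_2n2^{-j}\cdot\delta x=2^{-j}$, we must have $Z\le2^{-j-1}$ at the end of the block. By induction, $Y_n\le2Z_n\le2^{-j_n}\le n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Choose $p<\min(1/8,\delta/(16C_1))$. Call an interval of $\PP_n$ \emph{long} if its length exceeds $C_1/n$, and \emph{short} otherwise. A long interval stays long until it is cut. By Lemma~\ref{lem:high}, from some time on the long intervals have total length at least $1/4$, and high steps create only long intervals.

Call a low step \emph{exceptional} if it cuts a long interval. If step $n+1$ is exceptional and $n$ is large, then $U_{n+1}\in(\frac12-n^{-1/2},\frac12]$ by Lemma~\ref{lem:low}. Moreover $L_{n+1}\le Q_n(1/2)=O(1/n)$ by Lemma~\ref{lem:tight}. Since
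\[
\sum_n\frac1n\,\Pr\bigl(\tfrac12-n^{-1/2}<U\le\tfrac12\bigr)\le\sum_n2^\beta n^{-1-\beta/2}<\infty,
\]
the lengths cut at exceptional steps are almost surely summable.

Choose $\ep>0$ with $(2\ep)^\beta<1/8$. Let $n_1$ be so large that the statements above hold from time $n_1$ on, and that the lengths cut at later exceptional steps sum to less than $\ep$. Let $\Gamma$ be the union of the long intervals of $\PP_{n_1}$, so that $|\Gamma|\ge1/4$.

At any later time, each short interval in $\Gamma$ is contained in an interval cut at one of these exceptional steps. The short intervals in $\Gamma$ thus have total length less than $\ep$. The density of $d\Psi$ is increasing on $(0,1/2)$. So the conditional probability that the next step is low and cuts one of them is at most $\Psi(\frac12)-\Psi(\frac12-\ep)\le(2\ep)^\beta$. The conditional probability of an exceptional step tends to $0$, and that of a high step is $p$. As \eqref{eq:lln} holds for all regions simultaneously,
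\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\chi_n\le p+(2\ep)^\beta<\frac14\le|\Gamma|.
\]
Since $\Gamma$ is a finite union of intervals, the process is not equidistributed.
\end{proof}

\begin{thebibliography}{BDG19}

\bibitem[AH13]{AH} C. Aistleitner and M. Hofer, \emph{Uniform distribution of generalized Kakutani's sequences of partitions}, Ann. Mat. Pura Appl. \textbf{192} (2013), 529--538.

\bibitem[BD86]{BD} M. D. Brennan and R. Durrett, \emph{Splitting intervals}, Ann. Probab. \textbf{14} (1986), 1024--1036.

\bibitem[BDG19]{BDG} \'E. Bernard, M. Doumic and P. Gabriel, \emph{Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts}, Kinet. Relat. Models \textbf{12} (2019), 551--571.

\bibitem[Fel71]{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem[JN08]{JN} S. Janson and R. Neininger, \emph{The size of random fragmentation trees}, Probab. Theory Related Fields \textbf{142} (2008), 399--442.

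\bibitem[Jun15]{Junge} M. Junge, \emph{Choices, intervals and equidistribution}, Electron. J. Probab. \textbf{20} (2015), no. 97, 1--18.

\bibitem[Kak76]{Kakutani} S. Kakutani, \emph{A problem of equidistribution on the unit interval $[0,1]$}, Measure Theory (Oberwolfach, 1975), Lecture Notes in Math. 541, Springer, 1976, 369--375.

\bibitem[Kin88]{Kingman} J. F. C. Kingman, \emph{Random dissections and branching processes}, Math. Proc. Cambridge Philos. Soc. \textbf{104} (1988), 147--151.

\bibitem[Liu25]{Liu} C. Liu, \emph{A simpler proof of Kakutani's conjecture on random subdivision and its generalizations}, arXiv:2508.12154.

\bibitem[Loo77]{Lootgieter} J.-C. Lootgieter, \emph{Sur la r\'epartition des suites de Kakutani (I), (II)}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 385--410, and \textbf{14} (1978), 279--302.

\bibitem[MP16]{MP16} P. Maillard and E. Paquette, \emph{Choices and intervals}, Israel J. Math. \textbf{212} (2016), 337--384.

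\bibitem[MP22]{MP22} P. Maillard and E. Paquette, \emph{Interval fragmentations with choice: equidistribution and the evolution of tagged fragments}, Ann. Appl. Probab. \textbf{32} (2022), 3537--3571; arXiv:2006.16932.

\bibitem[vZ78]{vanZwet} W. R. van Zwet, \emph{A proof of Kakutani's conjecture on random subdivision of longest intervals}, Ann. Probab. \textbf{6} (1978), 133--137.

\end{thebibliography}

\end{document}
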